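\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\def\Uq{U_q(\widehat{\mathfrak{gl}}_N)}
\def\Ell{E_{\tau,\eta}(\mathfrak{gl}_N)}
\def\fun{{\sf f}}
\def\gun{{\sf g}}
\def\Izer{{\sf K}}
\def\bbb{\mathbb{B}}
\def\rvec{|0\rangle}
\def\<{\langle}
\def\>{\rangle}
\def\bt{\bar t}
\def\bu{\bar u}
\def\bv{\bar v}
\def\bx{\bar x}
\def\by{\bar y}
\def\bz{\bar z}
\def\eps{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{\bf Partition formulas for Bethe vectors\\ of trigonometric and elliptic $\mathfrak{gl}_N$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
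\maketitle

\begin{abstract}
We write the universal off-shell Bethe vectors of models based on $\Uq$ and on the elliptic quantum group $\Ell$ as explicit sums over partitions. There is one formula for each ordering of the monodromy matrix entries that is produced by successive row and column cuts and satisfies one condition on the diagonal. For $\Uq$ with generic $q$ we prove that, up to trivial commutations, no other ordering admits a formula of this kind.
\end{abstract}

\section{Introduction}

The nested algebraic Bethe ansatz \cite{KR} constructs Bethe vectors (BV) recursively. Their closed descriptions go back to the trace formula \cite{TV} and to the projections of currents \cite{KP,OPS}. For $\Uq$, Pakuliak, Ragoucy and Slavnov \cite{PRS} turned the latter into two sums over partitions of the Bethe parameters. Each term is an ordered product of creation operators $T_{ij}$, and each $T_{ij}$ depends on parameters of a single sort. The coefficient is a product of Izergin determinants and rational functions that couple only equal or neighbouring sorts. The two formulas read the monodromy matrix row by row and column by column.

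These formulas were extended to super-Yangians in \cite{HLPRS}, and trigonometric recurrence relations were given in \cite{LP}. Kosmakov and Tarasov \cite{KT} obtained further orderings from the splittings $\mathfrak{gl}_m\oplus\mathfrak{gl}_{N-m}\subset\mathfrak{gl}_N$. They treated evaluation modules of the Yangian and left the trigonometric case open. The corresponding recurrence relations for arbitrary rational models are due to Liashyk, Pakuliak and Ragoucy \cite{LPR}. Gerrard, Motegi and Sakai \cite{GMS} reordered the entries of a single row, with weight functions as coefficients. For $\Ell$ the nested ansatz \cite{Bil,HSY} and the weight functions of vector representations \cite{Kon} are known, but we know of no universal partition formula.

The goal of this paper is to find all orderings for which such a formula exists. Theorem~\ref{main} gives a formula for every \emph{admissible} ordering, in both the trigonometric and the elliptic case. It contains the two formulas of \cite{PRS}, universal formulas for all iterated splittings, and formulas that come from no splitting. Theorem~\ref{class} is the converse for $\Uq$ with generic $q$. It shows in particular that some normal orderings of the roots admit no such formula.

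We work with the Zamolodchikov--Faddeev exchange algebra of the $R$-matrix. Lemma~\ref{orth} is a form of the orthogonality of the $F$-basis \cite{MS,ABFR}, and Lemma~\ref{level} is the usual recursion for weight functions \cite{TV,Kon}. We prove both in the form that we need.

\subsection{Notations}

We treat two cases together. In the trigonometric case (T), with $q\ne0$, we put $\rho_{ij}=1$ and
\[
\fun(v,u)=\frac{qv-q^{-1}u}{v-u},\qquad
\gun_{ij}(v,u)=\frac{q-q^{-1}}{v-u}\times\begin{cases}u,&i<j,\\ v,&i>j.\end{cases}
\]
In the elliptic case (E) let $[x]=\theta_1(\eta x|\tau)$. Let $p=(p_1,\dots,p_N)$ be the dynamical variables and $p_{ij}=p_i-p_j$. We put
\[
\fun(v,u)=\frac{[v-u+1]}{[v-u]},\quad
\gun_{ij}(v,u;p)=\frac{[1][v-u+p_{ji}]}{[v-u][p_{ji}]},\quad
\rho_{ij}=\begin{cases}1,&i<j,\\ \dfrac{[p_{ij}+1][p_{ij}-1]}{[p_{ij}]^2},&i>j.\end{cases}
\]
In case (T) all dependence on $p$ is to be ignored. In both cases $\gun_{ji}(u,v)=-\gun_{ij}(v,u)$, and
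\begin{equation}\label{fay}
\gun_{ik}(z,u)\gun_{jk}(v,z)=\gun_{jk}(v,u)\gun_{ij}(z,u)-\gun_{ik}(v,u)\gun_{ij}(z,v),\qquad i<k<j .
\end{equation}
In case (E) this is Fay's identity. Spectral parameters are assumed to avoid the zeros and poles of $\fun$. A bar denotes a set. A function $\fun$ or $\lambda_i$, or a commuting family of operators, evaluated on sets means the product over these sets.

A \emph{word} on a set $\bx$ is a product $X_{i_1}(x_1)\cdots X_{i_r}(x_r)$, where $x_1,\dots,x_r$ is any ordering of $\bx$. The indices $i_a\in\{1,\dots,N\}$ are called \emph{colours}. The coefficients are meromorphic functions of $p$, and $X_iF(p)=F(p+\eps_i)X_i$, where $\eps_i$ is the $i$th unit vector. We impose $X_i(u)X_i(v)=X_i(v)X_i(u)$ and
\begin{equation}\label{ZF}
\fun(v,u)\,X_i(u)X_j(v)=\rho_{ij}\,X_j(v)X_i(u)+\gun_{ij}(v,u)\,X_i(v)X_j(u),\qquad i\ne j.
\end{equation}
These coefficients form the $R$-matrix of \cite{PRS} in case (T). In case (E) they form the elliptic $R$-matrix of \cite{JMO,Fel}, in the gauge of \cite[Section 2.4]{Kon} with the colours numbered backwards. Both satisfy the (dynamical) Yang--Baxter equation and unitarity. This means that, for each fixed ordering of $\bx$, the $N^r$ words form a basis of the space $V(\bx)$ spanned by all words.

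The elements of the dual basis are the \emph{dual words} $X^*_{i_1}(x_1)\cdots X^*_{i_r}(x_r)$, and $\<\cdot,\cdot\>$ denotes the pairing. Transposing \eqref{ZF}, we see that dual words obey the same relations after the substitution
\begin{equation}\label{dual}
\fun(v,u)\to\fun(u,v),\qquad \gun_{ij}(v,u)\to\gun_{ij}(u,v),\qquad\rho_{ij}\to\rho_{ji}.
\end{equation}
Hence each statement about words has a dual, in which the order of the colours is reversed.

The entries $T_{ij}(u)$ of the monodromy matrix act in a space that also carries commuting actions of functions of $p$ and of a second set of variables $p'$. They satisfy
$T_{ij}F(p)G(p')=F(p+\eps_i)G(p'+\eps_j)T_{ij}$. Put
\[
T\big(F\,X_{i_1}(x_1)\cdots X_{i_r}(x_r),\;G\,X^*_{j_1}(x_1)\cdots X^*_{j_r}(x_r)\big)=F(p)G(p')\,T_{i_1j_1}(x_1)\cdots T_{i_rj_r}(x_r),
\]
and extend additively. The $RTT$ relation states that $T(\phi,\psi)$ does not depend on the ordering of $\bx$ used to compute it. In case (T) this is the relation of \cite{PRS}. In case (E) it is the defining relation of $\Ell$, and $p'-p$ is the weight operator. A \emph{model} is a representation with a vector $\rvec$ such that
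\[
T_{ji}(u)\rvec=0\quad(j>i),\qquad T_{ii}(u)\rvec=\lambda_i(u)\rvec,
\]
where the $\lambda_i$ are scalar functions.

\section{BV from the exchange relations}

Let $\bt=\{\bt^1,\dots,\bt^{N-1}\}$, where $\bt^k$ is the set of Bethe parameters of sort $k$ and $\#\bt^k=n_k$. We define the off-shell BV by
\begin{equation}\label{BV}
\bbb(\bt)={\sf F}\;T(E,D)\rvec,\qquad {\sf F}=\prod_{k>l}\fun(\bt^k,\bt^l),
\end{equation}
\[
E=X_1(\bt^1)\cdots X_{N-1}(\bt^{N-1}),\qquad D=X^*_N(\bt^{N-1})\cdots X^*_2(\bt^1).
\]
In case (T) this is the trace formula of \cite{TV}. Example~\ref{ex} will show that it is the vector of \cite{PRS}, with the same normalization. This section collects three computations with words.

\begin{lem}\label{orth}
Let $A,A'$ be disjoint sets of colours. Let $\phi,\phi'$ be words on $\bu$ and $\bx\setminus\bu$, and let $\psi,\psi'$ be dual words on $\bv$ and $\bx\setminus\bv$. Suppose that $\phi,\psi$ have colours in $A$ and $\phi',\psi'$ have colours in $A'$. Then $\<\phi\phi',\psi'\psi\>=0$ unless $\bu=\bv$, in which case
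\begin{equation}\label{orth1}
\<\phi\phi',\psi'\psi\>=\frac{\<\phi,\psi\>\<\phi',\psi'\>}{\fun(\bx\setminus\bu,\bu)}\prod_{\substack{i\in A,\ k\in A'\\ i>k}}\frac{[p_{ik}+r_i][p_{ik}-r_k]}{[p_{ik}][p_{ik}+r_i-r_k]}.
\end{equation}
Here $r_i$ is the number of letters of colour $i$ in $\phi\phi'$, and the last product is absent in case {\rm(T)}.
\end{lem}

\begin{proof}
The exchange relations preserve the multiset of colours, so we may assume $\#\bu=\#\bv$. If $u\in\bu\setminus\bv$, bring $u$ to the front of $\phi$ and of $\psi'$. It then has a colour in $A$ on one side of the pairing and in $A'$ on the other, so the pairing vanishes.

If $\bu=\bv$, move $\bx\setminus\bu$ through $\bu$ by adjacent transpositions. Every colour of $A'$ has to pass every colour of $A$, so each step must use the first term of \eqref{ZF}. The $(a+1)$th letter of colour $i$ meets the $(b+1)$th letter of colour $k$ with $p_{ik}$ shifted by $a-b$. The product of the factors $\rho_{ik}$ over $a$ and $b$ telescopes to \eqref{orth1}.
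\end{proof}

Counting dimensions, we see that the products $\phi\phi'$, with $\bu$ varying and $\phi,\phi'$ running over bases, form a basis of the words with colours in $A\cup A'$. By iteration, the words with increasing colours form a basis of $V(\bx)$.

For a dual word $\psi$ on a subset of $\bx$ we define the contraction $\phi/\psi$ by $\<\phi/\psi,\psi'\>=\<\phi,\psi'\psi\>$.

\begin{lem}\label{back}
Let $\phi\in V(\bu)$ have colours $\le k$ and let $\phi'\in V(\bv)$ have colours $>k$. Let $\psi$ be a dual word on $\bar w$ with colours $\le k$. Then $(\phi\phi')/\psi=0$ unless $\bar w\subset\bu$, in which case
\[
(\phi\phi')/\psi=\fun(\bv,\bar w)^{-1}(\phi/\psi)\,\phi'.
\]
\end{lem}

\begin{proof}
Move the parameters of $\bar w$ to the end one at a time. While it passes through $\phi'$, a parameter that has a colour $>k$ keeps a colour $>k$. So it must start in $\bu$ and always use the first term of \eqref{ZF}, where $\rho=1$.
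\end{proof}

For two sets of cardinality $n$ and for $i<k<j$ we put
\begin{align*}
\Izer_{ik}(\bv|\bu;p)&=\Sym_{\bu}\prod_{l=1}^n\gun_{ik}\big(v_l,u_l;p+(l-1)\eps_i\big)\prod_{l<l'}\fun(u_l,u_{l'})\fun(v_{l'},u_l),\\
\Izer_{jk}(\bv|\bu;p)&=\Sym_{\bv}\prod_{l=1}^n\gun_{jk}\big(v_l,u_l;p+(l-1)\eps_j\big)\prod_{l<l'}\fun(v_{l'},v_l)\fun(v_l,u_{l'}),
\end{align*}
where $\Sym$ is the sum over permutations. In case (T) the symmetrization identities of \cite[Section 3]{PRS} show that these are the right and left Izergin determinants \cite{Ize}, respectively. That is, they equal $\prod_lu_l$ and $\prod_lv_l$ times
\[
\frac{\prod_{l,m}(qv_l-q^{-1}u_m)}{\prod_{l<m}(v_l-v_m)(u_m-u_l)}\det\left[\frac{q-q^{-1}}{(v_l-u_m)(qv_l-q^{-1}u_m)}\right].
\]

\begin{lem}\label{level}
Let $\phi\in V(\bu)$ have colours $<k$ and coefficients independent of $p_k$. For $u\in\bu$ write $\phi=\sum_iX_i(u)\phi_{i,u}$. Then
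\begin{equation}\label{one}
\fun(v,\bu)\,\phi X_k(v)=X_k(v)\phi+\sum_{u\in\bu}\sum_{i<k}\gun_{ik}(v,u)\fun(u,\bu\setminus u)\,X_i(v)\phi_{i,u}X_k(u).
\end{equation}
Define $\Gamma_k\phi=\fun(\bv,\bu)\,\big(\phi X_k(\bv)\big)/X^*_k(\bu)\in V(\bv)$. For a partition $\bv=\bv_1\cup\dots\cup\bv_m$ and colours $i_a\le k$,
\begin{multline}\label{many}
\<\Gamma_k\phi,X^*_{i_1}(\bv_1)\cdots X^*_{i_m}(\bv_m)\>=\sum\<\phi,X^*_{i_1}(\bu_1)\cdots X^*_{i_m}(\bu_m)\>\\
\times\prod_{a<b}\fun(\bu_a,\bu_b)\fun(\bv_b,\bu_a)\prod_{a:\,i_a<k}\Izer_{i_ak}\Big(\bv_a\Big|\bu_a;p+\sum_{b<a}\#\bv_b\,\eps_{i_b}\Big).
\end{multline}
The sum is over partitions of $\bu$ with $\#\bu_a=\#\bv_a$ for $i_a<k$ and $\bu_a=\varnothing$ for $i_a=k$.
\end{lem}

\begin{proof}
Bring $v$ to the front. Lemma~\ref{orth} gives the term that begins with $X_k(v)$. By the same lemma, each remaining term can be written as $X_i(v)wX_k(u)$ with a word $w$, and its coefficient is
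$\fun(u,\bu\setminus u)\<\phi X_k(v),X_i^*(v)X_k^*(u)w^*\>$, where $w^*$ is dual to $w$.
To compute this pairing, write $\phi$ with $u$ first and move $v$ to the left. The first term of \eqref{ZF} is forced at each crossing with $\bu\setminus u$, and the second at the crossing with $u$. This proves \eqref{one}.

Now apply \eqref{one} to the elements of $\bv$ in turn. A parameter $u$ that is used at some step is absent from all later steps. Relative to $\fun(\bv,\bu)^{-1}$ it therefore contributes $\fun(v',u)$ for every later $v'$. It also contributes $\fun(u,u')$ for every $u'$ used later. The sums over permutations inside the sets $\bu_a$ give the functions $\Izer$, and we obtain \eqref{many}.
\end{proof}

For $m=1$, formula \eqref{many} and its dual show that the functions $\Izer$ are domain wall partition functions. In particular they are symmetric in both sets.

\section{Off-shell BV as sums over partitions}

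\subsection{Combinatorial description of the orderings}

A \emph{cell} is a pair $\alpha=(i,j)$, with $\row\alpha=i$ and $\col\alpha=j$. It is upper, diagonal or lower if $i<j$, $i=j$ or $i>j$. An upper cell \emph{contains} the sorts $i,\dots,j-1$.

Let $\prec$ be a total order on a rectangle $P\times Q$, where $P,Q$ are arbitrary subsets of $\{1,\dots,N\}$. A \emph{row cut} is a splitting $P=P'\sqcup P''$ such that $P'\times Q$ precedes $P''\times Q$. Column cuts are defined in the same way. The order is \emph{guillotine} if successive cuts reduce the rectangle to single cells. We fix these cuts. They define a second total order $\lhd$, which agrees with $\prec$ across each column cut and is opposite to $\prec$ across each row cut.

A guillotine order on all $N^2$ cells is \emph{admissible} if each diagonal cell comes after the upper cells in its row and in its column. We use the same word for its restriction to the upper cells. In an admissible order $(j,j)\lhd(i,j)\lhd(i,i)$ for $i<j$. So each upper cell $\alpha=(i,j)$ has a \emph{carrier} $c=c(\alpha)$, with $i\le c<j$, defined by
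\[
(c+1,c+1)\lhd\alpha\lhd(c,c).
\]
A \emph{block} is a rectangle that arises in the cutting and consists of upper cells. All cells of a block have the same carrier.

Finally, a \emph{trivial move} exchanges two neighbouring upper cells, one in $[1,m]^2$ and the other in $[m+1,N]^2$, provided that every later upper cell lies in one of these two squares.

\begin{lem}\label{vac}
Trivial moves do not change the action on $\rvec$ of an ordered product of upper entries. For an admissible order the following hold.
\begin{itemize}
\item[(a)] For $i<k<j$, we have $c(i,j)<k$ if and only if $(i,k)\prec(k,j)$.
\item[(b)] An ordered product of entries annihilates $\rvec$ if it contains a lower entry. Otherwise, on $\rvec$, each $T_{kk}(u)$ in it can be replaced by $\lambda_k(u)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W_m$ be the common kernel of all $T_{kj}(u)$ with $k>m\ge j$. It contains $\rvec$. Consider a product $T_{kj}(u)T_{ab}(v)$ with $k>m\ge j$. If $a,b\le m$, expand its word in words with increasing colours. If $a,b>m$, expand its dual word in dual words with decreasing colours. In both cases every resulting product ends with an entry that kills $W_m$. Hence the entries from the two squares preserve $W_m$.

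For $i,j\le m<k,l$, compute $T(X_i(u)X_k(v),X_l^*(v)X_j^*(u))$ in both orderings of $u,v$. Up to terms that end with $T_{kj}$, we get $T_{ij}(u)T_{kl}(v)=T_{kl}(v)T_{ij}(u)$. So the two squares commute on $W_m$, which proves the first claim.

In a guillotine order, each $2\times2$ submatrix has one row before the other or one column before the other. Consider $\{i,k\}\times\{k,j\}$ with $i<k<j$. Since $(k,k)$ follows $(i,k)$ and $(k,j)$, either row $i$ comes first or column $j$ comes first. This gives (a), and it also gives $(i,j)\prec(k,k)$. Thus the upper cells after $(k,k)$ lie in $[1,k-1]^2\cup[k+1,N]^2$, and they produce from $\rvec$ a vector in $W_{k-1}\cap W_k$. The entry $T_{kk}$ commutes through them. A lower cell $(j,i)$ comes after $(i,i)$ or $(j,j)$, as one sees from the submatrix $\{i,j\}^2$. It therefore acts on a vector in $W_i$ or $W_{j-1}$, and kills it. Applying this repeatedly to the rightmost entry that is not upper proves (b).
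\end{proof}

In case (E) we need one more factor. Suppose that a number $n_\alpha\ge0$ is attached to every cell. For a row cut of a rectangle $R$, let $r_i$ be the sum of the $n_\alpha$ over row $i$ of $R$, and put $\pi=p+\sum_{\beta\prec R}n_\beta\eps_{\row\beta}$. The weight of the cut is
\begin{equation}\label{kappa}
\prod\frac{[\pi_{ik}][\pi_{ik}+r_i-r_k]}{[\pi_{ik}+r_i][\pi_{ik}-r_k]},
\end{equation}
where $i$ is a row of the first piece, $k$ is a row of the second piece, and $i>k$. For a column cut we use columns in place of rows, $p'$ in place of $p$, and the condition $i<k$. Let $\kappa$ be the product of the weights of all cuts. It equals $1$ if the cuts always put smaller rows and larger columns first. In case (T) we set $\kappa=1$.

\subsection{The partition formula}

We sum over all partitions
\begin{equation}\label{part}
\bt^s=\bigsqcup_{\alpha\text{ contains }s}\bt^s_\alpha,\qquad\#\bt^s_\alpha=n_\alpha\ \text{ independent of }s .
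\end{equation}
We put $\bt^s_\alpha=\varnothing$ if $\alpha$ does not contain $s$. To each partition we attach the vector
\begin{equation}\label{mon}
{\sf M}=\prod^{\prec}_{\alpha}T_\alpha\big(\bt^{\,c(\alpha)}_\alpha\big)\prod_{\alpha=(i,j)}\Bigg(\prod_{s=i+1}^{c(\alpha)}\lambda_s(\bt^{s-1}_\alpha)\prod_{s=c(\alpha)+1}^{j-1}\lambda_s(\bt^{s}_\alpha)\Bigg)\rvec .
\end{equation}
Here and in the next theorem $\alpha,\beta$ run over upper cells.

\begin{thm}\label{main}
In both cases {\rm(T)} and {\rm(E)}, for every admissible ordering and in every model,
\begin{equation}\label{formula}
\begin{split}
\bbb(\bt)=\sum_{\rm part}\ &\kappa\prod_{\alpha\lhd\beta}\prod_s\fun(\bt^s_\alpha,\bt^s_\beta)\,\fun(\bt^{s+1}_\beta,\bt^s_\alpha)\\
&\times\prod_{\alpha=(i,j)}\Bigg(\prod_{s=i+1}^{c(\alpha)}\Izer_{is}(\bt^s_\alpha|\bt^{s-1}_\alpha;p_\alpha)\prod_{s=c(\alpha)+1}^{j-1}\Izer_{js}(\bt^s_\alpha|\bt^{s-1}_\alpha;p'_\alpha)\Bigg)\,{\sf M},
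\end{split}
\end{equation}
where $p_\alpha=p+\sum_{\beta\lhd\alpha}n_\beta\eps_{\row\beta}$ and $p'_\alpha=p'+\sum_{\beta\rhd\alpha}n_\beta\eps_{\col\beta}$. In $\kappa$ one takes $n_{(k,k)}=\sum_{i<k<j}n_{(i,j)}$, and $n_\alpha=0$ for lower cells.
\end{thm}

\begin{exa}\label{ex}
Read the rows from top to bottom, each from right to left. Then $c(i,j)=i$, and in case (T) formula \eqref{formula} is the first formula of \cite[Proposition 3.1]{PRS}. Reading the columns from right to left, each from top to bottom, gives the second.

The splitting at $m$ is the row cut $[1,m]\,|\,[m+1,N]$ followed by the column cuts $[m+1,N]\,|\,[1,m]$. It makes $m$ the carrier of all cells with $i\le m<j$. It can be iterated in the two diagonal squares.

For $N=4$ the ordering $14,24,13,12,23,34$ is admissible: cut off rows $1,2$, then column $4$, then row $1$. Here $c(14)=c(24)=2$ and $c(13)=1$, so it comes from no splitting. In case (T), for one parameter of each sort,
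\begin{align*}
\bbb(u,v,w)=\big(&T_{12}(u)T_{23}(v)T_{34}(w)+\gun_{32}(v,u)\,T_{13}(u)T_{34}(w)\lambda_2(v)\\
&+\gun_{43}(w,v)\,T_{24}(v)T_{12}(u)\lambda_3(w)+\gun_{12}(v,u)\gun_{43}(w,v)\,T_{14}(v)\lambda_2(u)\lambda_3(w)\big)\rvec .
\end{align*}
\end{exa}

The theorem rests on an operator identity that reorders an arbitrary product of entries.

\begin{prop}\label{reorder}
Let $\prec$ be a guillotine order on $P\times Q$. Let $\phi\in V(\bx)$ have colours in $P$, and let $\psi\in V(\bx)^*$ have colours in $Q$. Then
\begin{equation}\label{reo}
T(\phi,\psi)=\sum_\xi\kappa\prod_{\alpha\lhd\beta}\fun(\bx_\alpha,\bx_\beta)\;\<\phi,\phi^\xi\>(p)\,\<\psi^\xi,\psi\>(p')\;\prod^\prec_\alpha T_\alpha(\bx_\alpha).
\end{equation}
Here $\xi$ runs over partitions $\bx=\bigsqcup_{\alpha\in P\times Q}\bx_\alpha$, the factor $\kappa$ is computed with $n_\alpha=\#\bx_\alpha$, and
\[
\phi^\xi=\prod^{\lhd}_\alpha X^*_{\row\alpha}(\bx_\alpha),\qquad\psi^\xi=\prod^{\rhd}_\alpha X_{\col\alpha}(\bx_\alpha).
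\]
\end{prop}

\begin{proof}
We use induction on the rectangle; a single cell is trivial. Suppose that the first cut is a row cut $P'|P''$. Let $w',w''$ run over word bases on $\bu$ and $\bx\setminus\bu$, with colours in $P'$ and $P''$. By Lemma~\ref{orth},
\[
\phi=\sum_{\bu,w',w''}\kappa_0\,\fun(\bx\setminus\bu,\bu)\,\<\phi,w''^*w'^*\>\,w'w'',
\]
where $\kappa_0$ is the weight \eqref{kappa} of the cut. For each $\bu$ expand $\psi=\sum\<v'v'',\psi\>\,v'^*v''^*$, with $v'$ on $\bu$ and $v''$ on $\bx\setminus\bu$. Then
$T(w'w'',v'^*v''^*)=T(w',v'^*)\,T(w'',v''^*)$,
and the induction hypothesis applies to both factors. Call the resulting partitions $\xi'$ and $\xi''$.

When the coefficients of the second factor are moved to the left, $p$ and $p'$ are shifted by the colours of the first factor. This gives the shifts in $\kappa$. With these shifts the sum over $v',v''$ is $\<\psi^{\xi'}\psi^{\xi''},\psi\>$. The pairings involving $w'$ and $w''$ depend on disjoint sets of variables $p_i$, so the shifts do not affect them. The sum over $w',w''$ is therefore $\<\phi,\phi^{\xi''}\phi^{\xi'}\>$. Since the second piece comes first for $\lhd$, this is \eqref{reo}.

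A column cut is treated dually. By \eqref{dual} it gives the factor $\fun(\bu,\bx\setminus\bu)$ and the words $\phi^{\xi'}\phi^{\xi''}$ and $\psi^{\xi''}\psi^{\xi'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply \eqref{reo} to $T(E,D)\rvec$. By Lemma~\ref{vac} we may assume that the lower cells are empty, and the diagonal entries become the functions $\lambda_k$. We compute the coefficient in three steps.

\medskip\noindent{\bf 1.} Let $\bar d^k$ be the set at the cell $(k,k)$. Let $\bx^k$ be the union of the sets at the upper cells with carrier $k$. Then
\[
\phi^\xi=X^*_N(\bar d^N)\,w_{N-1}\,X^*_{N-1}(\bar d^{N-1})\cdots w_1\,X_1^*(\bar d^1),
\]
where $w_k$ is a dual word on $\bx^k$ with colours $\le k$. By Lemma~\ref{back}, the pairing $\<E,\phi^\xi\>$ vanishes unless $\bx^k$ and $\bar d^k$ consist of sorts $\le k$. Dually, $\<\psi^\xi,D\>$ vanishes unless $\bx^k$ and $\bar d^{k+1}$ consist of sorts $\ge k$. Hence
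\[
\bt^k=\by^k\sqcup\bx^k\sqcup\bz^k,\qquad\bar d^k=\by^{k-1}\sqcup\bz^k .
\]
The set at an upper cell $\alpha$ thus has sort $c(\alpha)$, and we call it $\bt^{\,c(\alpha)}_\alpha$.

\medskip\noindent{\bf 2.} Put $\Phi_0=1$ and $\Phi_k=(\Gamma_k\Phi_{k-1})/w_k\in V(\by^k)$, where $\Gamma_k$ is taken with $\bu=\by^{k-1}$ and $\bv=\bx^k\cup\by^k$. Contract
$\Phi_{k-1}X_k(\bt^k)X_{k+1}(\bt^{k+1})\cdots$ with $X_k^*(\bz^k)$, then with $X^*_k(\by^{k-1})$, then with $w_k$. By Lemma~\ref{back} the result is $\Phi_kX_{k+1}(\bt^{k+1})\cdots$ divided by
\[
\fun(\bx^k\cup\by^k,\by^{k-1})\prod_{l>k}\fun(\bt^l,\bz^k\cup\by^{k-1}\cup\bx^k).
\]
The set $\by^{N-1}$ must be empty, since $E$ has no letter of colour $N$. Therefore
\[
\<E,\phi^\xi\>={\sf F}^{-1}{\sf Z}\,\Phi_{N-1},\qquad{\sf Z}=\prod_k\fun(\bz^k,\by^{k-1}).
\]
Now use \eqref{many} for $k=N-1,\dots,2$. It expresses $\Phi_{N-1}$ as a sum over partitions of each $\by^s$ into sets $\bt^s_\alpha$ with $\row\alpha\le s<c(\alpha)$. The summand is the product of the functions $\Izer_{is}$ in \eqref{formula} and of
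\begin{equation}\label{rowf}
\prod_{\alpha\lhd\beta}\ \prod_{s<c(\beta)}\fun(\bt^s_\alpha,\bt^s_\beta)\fun(\bt^{s+1}_\beta,\bt^s_\alpha).
\end{equation}
Here we used that $\alpha\lhd\beta$ implies $c(\alpha)\ge c(\beta)$. The argument of $\Izer_{is}$ is shifted by the cells $\beta\lhd\alpha$ with $\row\beta\le s$. The other cells in $p_\alpha$ do not affect $p_{is}$.

Dually, $\<\psi^\xi,D\>$ is ${\sf F}^{-1}{\sf Z}$ times a sum over partitions of each $\bz^s$ into sets $\bt^s_\alpha$ with $c(\alpha)<s<\col\alpha$. The summand is the product of the functions $\Izer_{js}$ in \eqref{formula} and of
\begin{equation}\label{colf}
\prod_{\alpha\lhd\beta}\ \prod_{s>c(\alpha)}\fun(\bt^s_\alpha,\bt^s_\beta)\fun(\bt^{s}_\beta,\bt^{s-1}_\alpha).
\end{equation}
Together these sums run over the partitions \eqref{part}.

\medskip\noindent{\bf 3.} Consider the product of functions $\fun$ in \eqref{reo}. Of two parameters of different sorts, the one of higher sort comes first for $\lhd$, unless both lie in the same $\bar d^k$. These pairs give ${\sf F}{\sf Z}^{-1}$. Within the sort $s$ the order is $\by^s,\bx^s,\bz^s$, so the pairs of equal sort give
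\begin{equation}\label{midf}
\prod_{\alpha\lhd\beta}\ \prod_{c(\beta)\le s\le c(\alpha)}\fun(\bt^s_\alpha,\bt^s_\beta).
\end{equation}
With the factor $\sf F$ from \eqref{BV}, the remaining scalars combine to
\[
{\sf F}\cdot{\sf F}{\sf Z}^{-1}\cdot({\sf F}^{-1}{\sf Z})^2={\sf Z}=\prod_{\alpha\lhd\beta}\ \prod_{c(\beta)\le s<c(\alpha)}\fun(\bt^{s+1}_\beta,\bt^s_\alpha).
\]
The product of this with \eqref{rowf}, \eqref{colf} and \eqref{midf} is the first line of \eqref{formula}.
\end{proof}

In case (T) the antimorphism of \cite[Proposition 5.1]{PRS} turns each formula \eqref{formula} into one for the dual BV. One transposes the entries, reverses their order, and exchanges the left and right Izergin determinants.

\section{Action of the transfer matrix}

The eigenvector property is known for the nested ansatz \cite{KR,FKPR,Bil,HSY}. We check it directly for \eqref{BV}, so that the elliptic case does not depend on a comparison of conventions. Put $\bt^0=\bt^N=\varnothing$.

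\begin{prop}
Suppose that for all $s$ and all $y\in\bt^s$,
\begin{equation}\label{BE}
\lambda_s(y)\,\fun(\bt^s\setminus y,y)\,\fun(y,\bt^{s-1})=\lambda_{s+1}(y)\,\fun(y,\bt^s\setminus y)\,\fun(\bt^{s+1},y).
\end{equation}
In case {\rm(E)} suppose also that $p'-p$ acts on $\rvec$ by a constant vector $h$, and that $h+\sum_kn_k(\eps_k-\eps_{k+1})$ is proportional to $(1,\dots,1)$. Then
\[
\sum_{k=1}^NT_{kk}(z)\,\bbb(\bt)=\sum_{k=1}^N\lambda_k(z)\,\fun(z,\bt^{k-1})\fun(\bt^k,z)\,\bbb(\bt).
\]
\end{prop}

\begin{proof}
For colourings $\mu,\nu$ of a set, let $E_\mu$ be the word with increasing colours $\mu$ and let $D_\nu$ be the dual word with decreasing colours $\nu$. Move a parameter $y$ to the end of both. By Lemma~\ref{back} and its dual, it can occur only in entries $T_{ij}(y)$ with $i\ge\mu(y)$ and $j\le\nu(y)$. So $T(E_\mu,D_\nu)\rvec=0$ if $\mu(y)>\nu(y)$.

Now let $\nu-\mu$ take only the values $0$ and $1$. Let ${\sf F}_{\mu\nu}$ be the product of $\fun(u,v)$ over all pairs with $(\mu+\nu)(u)\ge(\mu+\nu)(v)+2$. Removing the parameters with $\mu=\nu$ by the same lemma, we get
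\begin{equation}\label{diag}
{\sf F}_{\mu\nu}\,T(E_\mu,D_\nu)\rvec=\prod_{\mu(y)=\nu(y)}\lambda_{\mu(y)}(y)\cdot\bbb(\text{remaining parameters}).
\end{equation}

Insert $z$ with colour $k$ into both $E$ and $D$. By \eqref{diag} the normalized vector is $\lambda_k(z)\bbb(\bt)$. We compute it again by bringing $z$ to the front. Iterating \eqref{one} gives $X_i(z)$ times increasing words in which the colours of a chain of parameters are raised. Dually we get $X_j^*(z)$ times decreasing dual words in which the colours of a chain are lowered.

On $\rvec$ only changes by one survive. So the chains consist of $y^s\in\bt^s$, raised for $i\le s<k$ and lowered for $k\le s<j$. Write $\hat t^s=\bt^s\setminus y^s$, and let $\hat t$ be $\bt$ with both chains removed. Let
$(w_i,\dots,w_j)=(y^i,\dots,y^{k-1},z,y^k,\dots,y^{j-1})$. By \eqref{one} and its dual, the coefficient is
\[
\frac{G_k\prod_{s=i}^{k-1}\fun(y^s,\hat t^s)\prod_{s=k}^{j-1}\fun(\hat t^s,y^s)}{\prod_{s<k}\fun(z,\bt^s)\prod_{s\ge k}\fun(\bt^s,z)},\quad
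G_k=\prod_{s=i+1}^k\gun_{is}(w_s,w_{s-1};p)\prod_{s=k}^{j-1}\gun_{js}(w_{s+1},w_s;p').
\]
The ratio of the old and new normalizations ${\sf F}_{\mu\nu}$ is
\[
\prod_{s<k-1}\fun(z,\bt^s)\prod_{s>k}\fun(\bt^s,z)\cdot\fun(y^k,y^{k-1})\prod_{s=i}^{k-1}\fun(\hat t^{s+1},y^s)\prod_{s=k}^{j-1}\fun(y^s,\hat t^{s-1}),
\]
where $\fun(y^k,y^{k-1})$ is present only for $i<k<j$. Let $L(y)$ be the common value of the two sides of \eqref{BE}. Using \eqref{diag} once more, we obtain
\[
\lambda_k(z)\fun(z,\bt^{k-1})\fun(\bt^k,z)\,\bbb(\bt)=\sum_{i\le k\le j}\ \sum_{y^i,\dots,y^{j-1}}G_k\,\frac{\prod_{s=i}^{j-1}L(y^s)}{\prod_{s=i}^{j-2}\fun(y^{s+1},y^s)}\;T_{ij}(z)\bbb(\hat t).
\]
Sum over $k$. The terms with $i=j$ give the transfer matrix. For $i<j$ only $G_k$ depends on $k$, and the hypothesis on $h$ allows us to put $p'=p$. Define $H_{i-1}=H_j=0$ and
\[
H_s=\gun_{ij}(z,y^s)\prod_{l=i+1}^s\gun_{il}(y^l,y^{l-1})\prod_{l=s+1}^{j-1}\gun_{jl}(y^l,y^{l-1}),\qquad i\le s<j.
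\]
By \eqref{fay}, $G_k=H_{k-1}-H_k$. Hence $\sum_{k=i}^jG_k=0$.
\end{proof}

\section{Classification of the orderings}

In this section we are in case (T), and $q$ is generic, that is, outside a countable set. Fix an arbitrary total order $\prec$ on the upper cells and arbitrary integers $c(i,j)$ with $i\le c(i,j)<j$.

An \emph{ordered monomial} is a $\prec$-ordered product of upper entries, times a product of values of the $\lambda_k$, applied to $\rvec$. We regard it as a function of the model. Linear combinations have rational coefficients that do not depend on the model. An ordered monomial in $\bt$ is \emph{pure} if each parameter occurs once, and each parameter of sort $k$ occurs in $\lambda_k$, in $\lambda_{k+1}$, or in an entry $T_\alpha$ with $c(\alpha)=k$.

We call $(\prec,c)$ \emph{pure} if every BV is a combination of pure monomials. We call it \emph{factorized} if every BV has the form
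\begin{equation}\label{fact}
\bbb(\bt)=\sum_{\rm part}C_1C_2\cdots C_{N-2}\;{\sf M},
\end{equation}
with $\sf M$ as in \eqref{mon}, where $C_k$ is any rational function of the partitions of $\bt^k$ and $\bt^{k+1}$. The formulas of \cite{PRS} and of Theorem~\ref{main} have this form. Finally, an order is \emph{weakly admissible} if it arises from an admissible one by arbitrary permutations inside blocks. It keeps the same carriers, and Lemma~\ref{vac}(a) still holds for it.

\begin{thm}\label{class}
\leavevmode
\begin{itemize}
\item[(i)] The pair $(\prec,c)$ is pure if and only if trivial moves turn $\prec$ into a weakly admissible order with carriers $c$.
\item[(ii)] The pair $(\prec,c)$ is factorized if and only if trivial moves turn $\prec$ into an admissible order with carriers $c$.
\end{itemize}
\end{thm}

The isomorphism of \cite[Proposition 5.1]{PRS} sends $T_{ij}$ to $T_{N+1-j,N+1-i}$, inverts $q$, and sends BV to BV. So each statement below has a \emph{mirror image}, in which rows and columns are exchanged.

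\subsection{Ordered monomials}

\begin{lem}\label{indep}
Distinct ordered monomials in generic parameters $z_1,\dots,z_r$, with repetitions allowed, are linearly independent.
\end{lem}

\begin{proof}
Take $T(u)=uL^+-L^-$ in a Verma module of $U_q(\mathfrak{gl}_N)$, with $L^+$ upper and $L^-$ lower triangular. After a diagonal twist, the vacuum eigenvalues of $L^\pm_{kk}$ are arbitrary nonzero numbers. The $RTT$ form of $U_q(\mathfrak{gl}_N)$ is free over $\mathbb C[q^{\pm1}]$, with a basis of ordered monomials, and it is commutative at $q=1$ \cite[Section 2.1]{GM}. So the matrix elements are Laurent polynomials in $q$. At $q=1$ the matrix $L^-$ becomes diagonal, and the $L^+_{ij}$ with $i<j$ become independent variables.

In a tensor product of $L$ such modules at $q=1$, our monomials become distinct commutative monomials in the entries of the triangular matrices $T(z_1),\dots,T(z_r)$. Let $B$ be the group of invertible upper triangular matrices. The closures in $B^r$ of the sets of these tuples are irreducible and increase with $L$. So they stabilize to a closed submonoid, which is a subgroup. This subgroup contains all diagonal tuples, by interpolation, and the tuples $(1+z_s{\rm E}_{ij})_s$, where ${\rm E}_{ij}$ is a matrix unit. Hence it is $B^r$. The monomials are therefore independent at $q=1$, and so for generic $q$.
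\end{proof}

By Proposition~\ref{reorder} and Lemma~\ref{vac}, the vectors $T(\phi,\psi)\rvec$ on a set $\bx$ are spanned by the monomials that use each parameter once and are ordered by rows. The number of such monomials is the same for every order. So \emph{each BV has a unique expansion in $\prec$-ordered monomials}.

In the same way, the products of the entries of a block $P\times Q$ in any fixed order correspond to a basis of (words with colours in $P$) $\otimes$ (dual words with colours in $Q$). A block can therefore be reordered without changing its set of arguments. Together with Theorem~\ref{main} and Lemma~\ref{vac}, this proves the ``if'' parts of Theorem~\ref{class}.

\begin{lem}\label{restr}
If $(\prec,c)$ is pure, then so is its restriction to any subset $S$ of the indices $1,\dots,N$. The sorts lying between two consecutive elements of $S$ are merged into one.
\end{lem}

\begin{proof}
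It is enough to delete one index $s$. For $s=1$ or $s=N$ take $n_1=0$ or $n_{N-1}=0$. Otherwise take $n_{s-1}=n_s=n$, and put $t^{s-1}_l=z_l$ and $t^s_l=(1+\varepsilon w_l)z_l$ with generic $w_l$.

Use \eqref{formula} for the row ordering of Example~\ref{ex}. Let $t_l^{s-1}$ belong to the cell $\alpha_l$ and $t^s_l$ to the cell $\beta_l$. A term has a pole of order at most $n$ in $\varepsilon$, and order $n$ requires $\alpha_l\unlhd\beta_l$ for all $l$. Then no $\beta_l$ lies in row $s$. By counting, the $\alpha_l$ and the $\beta_l$ form the same multiset, and so $\alpha_l=\beta_l$. Only the identity permutation contributes to the leading term of each $\Izer_{js}$. We find
\[
\lim_{\varepsilon\to0}\varepsilon^n\,\bbb(\bt)=\prod_l\frac{q-q^{-1}}{w_l}\prod_{l\ne l'}\fun(z_l,z_{l'})\;\lambda_s(\bz)\,\bbb_S,
\]
where $\bbb_S$ is the BV built from the entries with indices in $S$.

Distinct pure monomials remain distinct at $\varepsilon=0$, because $\lambda_s$ is the only factor that can hold both sorts $s-1$ and $s$. By Lemma~\ref{indep}, the coefficients of the pure expansion have poles of order at most $n$. Hence $\lambda_s(\bz)\bbb_S$ is a combination of specialized pure monomials. By Lemma~\ref{indep} again, every monomial in the expansion of $\bbb_S$ is pure.
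\end{proof}

For upper cells, let $\alpha+\beta$ be the vector whose $s$th component is the number of the cells $\alpha,\beta$ that contain $s$.

\begin{lem}\label{swap}
Let $(\prec,c)$ be pure, and let $\prec_0$ be weakly admissible with the same carriers. Suppose that $\alpha,\beta$ contain a common sort, that $c(\alpha)\neq c(\beta)$, and that the two orders disagree on $\alpha,\beta$. Then they also disagree on another pair $\gamma,\delta$ with $\gamma+\delta\le\alpha+\beta$.
\end{lem}

\begin{proof}
Suppose not, and take $(n_1,\dots,n_{N-1})=\alpha+\beta$. In the $\prec_0$-expansion of the BV, the only monomials that are not $\prec$-ordered are those containing $T_\alpha(u)T_\beta(v)$. Their coefficients are given by \eqref{formula}, since permutations inside blocks do not affect them. They do not vanish identically: all summands are positive for $q>1$ and for positive, widely separated parameters that increase with the sort.

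Now reorder $T_\alpha(u)T_\beta(v)$. If $\alpha,\beta$ share a row or a column, the term $T_\beta(u)T_\alpha(v)$ appears with a nonzero coefficient. Otherwise let $\gamma\prec\delta$ be the other two corners of their $2\times2$ submatrix, which are upper cells. By the $RTT$ relation, the commutator is a combination of $T_\gamma(u)T_\delta(v)$ and $T_\gamma(v)T_\delta(u)$ with two nonzero coefficients.

Since $u$ and $v$ have different sorts, in both cases we obtain a monomial that is not pure. It determines the monomial it came from, so it cannot cancel. This contradicts the uniqueness of the expansion.
\end{proof}

\subsection{Pure orderings}

From now on $(\prec,c)$ is pure. We often write $ij$ for $(i,j)$.

\begin{lem}\label{four}
Let $i<k<j$. Then
\begin{equation}\label{three}
c(ij)<k\ \Longrightarrow\ ik,\,ij\prec kj;\qquad\qquad c(ij)\ge k\ \Longrightarrow\ kj,\,ij\prec ik.
\end{equation}
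For $N=4$, the pair $(\prec,c)$ is one of the following or a mirror image. The order inside braces is arbitrary.
\[
\begin{array}{c|l|l}
c(13),c(24),c(14)&\text{\rm order}&\text{\rm pairs examined in the proof}\\\hline
1,2,1&\{12,13,14\},\{23,24\},34&(13,24),\ (14,23)\\
1,3,1&\{12,13,14\},\{24,34\},23&(13,24)\\
2,2,1&\{13,23\},\{12,14\},24,34&(14,23),\ (13,14)\\
1,2,2&\{14,24\},\{12,13\},23,34&(13,24),\ (13,14)\\
2,2,2&\{13,14,23,24\},\{12,34\}&
\end{array}
\]
All these orders are weakly admissible.
\end{lem}

\begin{proof}
By Lemma~\ref{restr} it suffices to prove \eqref{three} for $N=3$, and by symmetry we may assume $12\prec23$. The expansion
$\bbb(u,v)=\big(T_{12}(u)T_{23}(v)+\gun_{32}(v,u)T_{13}(u)\lambda_2(v)\big)\rvec$
forces $c(13)=1$. Lemma~\ref{swap}, applied with the admissible order $\{12,13\},23$, then gives $13\prec23$.

Let $N=4$. The first two lines of the table are obtained by cutting off row $1$. The next two are obtained by cutting off rows $1,2$ and then column $3$ or $4$. The last is the splitting at $m=2$, starting with either the row cut or the column cut. So all of them are weakly admissible.

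The carriers $(1,2,3)$ would give $13\prec23\prec34\prec13$, which is impossible. The same holds for their mirror image. Next let $c(13)=1$ and $c(24)=3$, so that $12,34\prec23$. By symmetry assume $12\prec34$. By Theorem~\ref{main} for the second line, $\bbb(u,v,w)$ is a combination with nonzero coefficients of
\[
T_{12}(u)T_{34}(w)T_{23}(v),\quad T_{12}(u)T_{24}(w)\lambda_3(v),\quad T_{13}(u)T_{34}(w)\lambda_2(v),\quad T_{14}(u)\lambda_2(v)\lambda_3(w).
\]
If $c(14)\ne1$, then $24\prec12$. Reordering the second term produces $T_{14}(u)\lambda_2(w)\lambda_3(v)$, which is not pure and cannot cancel. So $c(14)=1$.

Up to symmetry this leaves the five listed triples, with $12\prec34$ in the second line. In each line, \eqref{three} then implies the stated order except on the pairs in the last column. In the first line these two pairs cannot both be inverted, since that would give $24\prec13\prec23\prec14\prec24$. So Lemma~\ref{swap} excludes an inversion in the first two lines. In the third and fourth lines the second pair has a larger sum than the first. Lemma~\ref{swap} therefore applies to the first pair, and then to the second.
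\end{proof}

Thus for $N=4$ there are exactly nine choices of carriers, of which five come from splittings. The normal ordering $12,34,14,24,13,23$ is not in the list, so it is not pure for any $c$.

We record three consequences of the lemma. By Lemma~\ref{restr} they apply to any three or four indices.
\begin{itemize}
\item[(A)] If $N\le4$ and $c(1j)=1$ for all $j$, then row $1$ precedes all other cells.
\item[(B)] If $N=4$, $\{j,j'\}=\{3,4\}$ and $c(1j)=1<c(1j')$, then $1j',2j'\prec1j,2j$.
\item[(B$'$)] If $N=4$, $\{a,b\}=\{1,2\}$ and $c(a4)<3=c(b4)$, then $a3,a4\prec b3,b4$.
\end{itemize}

\begin{lem}\label{cross}
Let $a<k$ and $J\subset[k,N]$, and suppose that $c(aj)<k$ for all $j\in J$. Suppose that either $b\in J$, or $b<k$ and $c(bm)\ge k$ for some $m\in J$. Then $aj\prec bj'$ for all $j,j'\in J$ with $j'>b$.
\end{lem}

\begin{proof}
If $b\in J$, apply (A) to the indices $a,j,b,j'$. Now let $b<k$. If $c(bj')\ge k$, we choose $m=j'$. Otherwise $bm\prec bj'$, by \eqref{three} when $j'=k$ and by (B) when $j'>k$. So it suffices to prove $aj\prec bm$. For $j\in\{k,m\}$ this is (B$'$).

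In the remaining case we restrict to five indices, so that $\{a,b\}=\{1,2\}$, $k=3$ and $\{j,m\}=\{4,5\}$. Suppose that $bm\prec aj$. By (A), row $a$ precedes $34,35,45$ in columns $3,4,5$. Together with (B$'$) and \eqref{three}, this gives
\begin{equation}\label{chain}
a3,\,am\prec bm\prec aj\prec3m\prec b3 .
\end{equation}
Moreover $aj\prec bj$. This follows from (B$'$) if $c(bj)\ge3$. Otherwise (B) for the indices $b,3,4,5$ gives $3m\prec bj$.

Within rows $1,2$, column $3$ is therefore interlaced with each of the columns $4$ and $5$. By (B), the carriers $c(13),c(14),c(15)$ are either all equal to $1$ or all greater than $1$. In the first case (A) for the indices $1,2,4,5$ contradicts $am\prec bm\prec aj$. In the second case, by \eqref{three}, the cell $12$ follows all other cells of rows $1,2$. We make it the last cell by trivial moves.

Let $\prec_0$ list the cells $a3,a4,a5$ first, then the cells with indices in $\{b,3,4,5\}$, and then $12$, keeping the order $\prec$ within each group. It is weakly admissible: cut off columns $3,4,5$, then row $a$, and use Lemma~\ref{four}. By \eqref{chain} it differs from $\prec$ only on the pair $aj,bm$. It has the same carriers, by \eqref{three} and Lemma~\ref{vac}(a). Since $c(aj)<3\le c(bm)$, this contradicts Lemma~\ref{swap}.
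\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(i)]
We construct the cuts recursively, starting from the whole matrix. At each stage we have a rectangle $P\times Q$ with
\[
P=P_0\cup[l,r],\qquad Q=[l,r]\cup Q_0,\qquad P_0\subset[1,l-1],\qquad Q_0\subset[r+1,N].
\]
Its upper cells are consecutive for $\prec$, and all later upper cells lie in $[1,l-1]^2\cup[r+1,N]^2$. If $l=r+1$, the rectangle is a block and we stop.

If $P_0=\varnothing$, we cut off column $l$ as the second piece. It consists of $(l,l)$ and lower cells, and $(l,l)$ then follows all upper cells of its row and column. We continue with $l+1$ in place of $l$. If $Q_0=\varnothing$, we cut off row $r$ in the same way.

Now let $P_0$ and $Q_0$ be nonempty. For $k\in[l,r]$ put
\begin{align*}
P^k&=\{i\in P:\ i<k,\ c(ij)<k\text{ for all }j\in Q,\ j\ge k\},\\
Q^k&=\{j\in Q:\ j>k,\ c(ij)\ge k\text{ for all }i\in P,\ i\le k\}.
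\end{align*}
Apply \eqref{three} to the first upper cell of the rectangle that lies in row $k$ or column $k$. This shows that $P^k$ or $Q^k$ is nonempty. By Lemma~\ref{cross}, within the columns $\ge k$ the rows of $P^k$ precede the other rows. By its mirror image, within the rows $\le k$ the columns of $Q^k$ precede the other columns.

If $P^l\ne\varnothing$ we cut off the block $P^l\times Q$, and if $Q^r\neq\varnothing$ we cut off the block $P\times Q^r$. Otherwise there is $k\in[l,r-1]$ for which $Q^k$ and $P^{k+1}$ are both nonempty. Take $i\in P^{k+1}$ and $j\in Q^k$. If there were $i'\le k$ in $P\setminus P^{k+1}$ and $j'>k$ in $Q\setminus Q^k$, we would have both $ij'\prec i'j$ and $i'j\prec ij'$. So, up to the mirror symmetry, $P^{k+1}$ contains all rows $\le k$ of $P$.

All cells $ij$ of the rectangle with $i\le k<j$ then precede its upper cells in the rows $>k$. Trivial moves put the latter after its upper cells in $[1,k]^2$. We now cut between the rows $\le k$ and the rows $>k$. From the second piece we remove the columns $\le k$, which contain only lower cells. The two remaining rectangles are again of the required form.

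The process ends with a weakly admissible order. Its carriers are $c$, by \eqref{three} and Lemma~\ref{vac}(a).
\end{proof}

\subsection{Factorized orderings}

\begin{proof}[Proof of Theorem~\ref{class}(ii)]
By part (i) we may assume that $\prec$ is weakly admissible. We must show that it is guillotine on each block $P\times Q$. Let $m$ be the carrier of the block.

\medskip\noindent{\bf 1.} The $\prec$-ordered products of entries of the block on a set $\bx=\bt^m$ correspond to a basis $\phi_\xi\otimes\psi_\xi$, where $\phi_\xi$ is a word and $\psi_\xi$ is a dual word. We claim that each element $\ell_\xi$ of the dual basis has rank one, $\ell_\xi=\chi\otimes\chi'$.

Choose the $n_s$ to match the multisets of rows and of columns of $\xi$. Consider the terms of \eqref{formula} that involve only cells of the block. By step 2 of the proof of Theorem~\ref{main} and by Proposition~\ref{reorder}, their sum is a fixed product of $\lambda$'s times $T(\Phi,\Psi)\rvec$. Here $\Phi=\Gamma_m\cdots\Gamma_2X_1(\bt^1)$, with $\Gamma_k$ taken from $\bt^{k-1}$ to $\bt^k$. The vector $\Psi$ is its dual analogue and depends on $\bt^m,\dots,\bt^{N-1}$. Reordering other blocks does not affect these terms. So the monomial $\xi$ has coefficient $\ell_\xi(\Phi\otimes\Psi)$. By \eqref{fact}, for fixed $\bx$ this is a function of the sorts $<m$ times a function of the sorts $>m$.

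As $v\to u$, formula \eqref{one} gives $\phi X_k(v)\to\phi|_{u\to v}X_k(u)$. So $\fun(\bv,\bu)^{-1}\Gamma_k\phi$ tends to $\phi X_k(\bv\setminus\bu)$ when $\bu$ tends to a subset of $\bv$. Every increasing word with the given colours is thus a limit of multiples of vectors $\Phi$. Hence the vectors $\Phi$ span the space of words with these colours, and likewise for $\Psi$. The claim follows.

\medskip\noindent{\bf 2.} We exclude two patterns. Call the rows $a,b$ and the columns $1,2,3$, with no assumption on their numerical order. Take $\bx=\{u,v,w\}$, and abbreviate $X_a(u)$ to $a_u$. The words $e_w=a_ua_vb_w$, $e_u$, $e_v$ form a basis. By \eqref{ZF}, the words $a_ub_va_w$ and $a_ub_wa_v$ form a basis of the span of $e_v,e_w$, and each has two nonzero coordinates.

The first pattern is $a1\prec b2\prec a2\prec b1$. The basis vectors with rows $a,a,b$ and columns $1,2,2$ are
\[
a_ub_va_w\otimes(1_u2_v2_w)^*,\qquad e_w\otimes(2_u2_v1_w)^*,
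\]
and those obtained by permuting $u,v,w$. Let $\chi\otimes\chi'$ be dual to the first. Then $\chi(a_ub_va_w)\ne0=\chi(a_ub_wa_v)$, so $\chi(e_v)$ and $\chi(e_w)$ are nonzero. Thus $\chi'$ kills the dual words that end in $1_v$ or $1_w$. By Lemma~\ref{orth} it is proportional to $1_u2_v2_w$. This word pairs nontrivially with $(1_v2_u2_w)^*$. So $\chi$ kills $a_vb_ua_w$ and $a_vb_wa_u$, and hence $e_w$. This is a contradiction.

The second pattern is $a1,a2\prec b1\prec a3\prec b2,b3$. Let $Y_w$ be the plane spanned by the dual words with colours $1,2,3$ that end in $3_w$. The basis vectors with rows $a,a,b$ and columns $1,2,3$ are of three kinds:
\[
e_w\otimes(\text{a basis of }Y_w),\qquad e_w\otimes(1_u3_v2_w)^*,\qquad a_ub_va_w\otimes(2_u1_v3_w)^*,
\]
again with all permutations of $u,v,w$. Let $\chi\otimes\chi'$ be dual to a vector of the first kind, so that $\chi(e_w)\ne0$ and $\chi'|_{Y_w}\ne0$. If $\chi(e_u)\neq0$, then $\chi'$ kills all dual words that end in $2_u$ or $3_u$. So it is a combination of words that end in $1_u$. By Lemma~\ref{orth} this cannot hold for both $u$ and $v$, and we may assume $\chi(e_v)=0$.

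Then $\chi(a_ub_va_w)\ne0$, so $\chi'$ kills $(2_u1_v3_w)^*$. It therefore does not kill $(2_v1_u3_w)^*$. Hence $\chi(a_vb_ua_w)=0$, and so $\chi(e_u)\neq0$. Thus $\chi'$ ends in $1_u$. It also kills $(1_u3_v2_w)^*$, so it is proportional to $2_v3_w1_u$. But
\[
\<2_v3_w1_u,(2_u1_v3_w)^*\>=\frac{\gun_{21}(u,v)}{\fun(u,v)\fun(u,w)}\ne0,
\]
which is a contradiction. The transposed patterns are excluded dually.

\medskip\noindent{\bf 3.} Since the first pattern is absent, each $2\times2$ submatrix of the block is of type H (one row precedes the other) or of type V (one column precedes the other). Since the second pattern is absent, type H is transitive on columns for a fixed pair of rows. Likewise type V is transitive on rows for a fixed pair of columns. These properties pass to subrectangles, so it is enough to find one cut. We may assume that there are at least two rows and two columns.

Let $kl$ be the last cell. By symmetry, assume that the first cell in row $k$ or column $l$ lies in column $l$. Then the set $P'$ of rows $i$ such that $il$ precedes all of row $k$ is nonempty. For $i\in P'$ every submatrix $\{i,k\}\times\{j,l\}$ is of type H. By transitivity, row $i$ precedes row $k$.

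Let $i'\notin P'\cup\{k\}$, and choose $j_0$ with $kj_0\prec i'l$. The rows $i',k$ are of type V on $\{j_0,l\}$. For any other $j$ they are then of type V on $\{j,l\}$ or on $\{j,j_0\}$. Wherever the rows $i',k$ are of type V, the rows $i,i'$ are of type H, since otherwise the rows $i,k$ would be of type V. By transitivity, the rows $i,i'$ are of type H on all pairs of columns. Since $il\prec kj_0\prec i'l$, row $i$ precedes row $i'$. Thus $P'$ defines a row cut.
\end{proof}

\section*{Conclusion}

We have obtained a partition formula for the universal off-shell BV for every admissible ordering, for both the trigonometric and the elliptic $R$-matrix. For $\Uq$ with generic $q$, these are, up to trivial moves, the only orderings with a factorized formula. Dropping factorization allows permutations inside blocks, but it gives no new choice of carriers. We have not proved the classification in the elliptic case or at special values of $q$. Theorem~\ref{main} holds there as well.

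\end{document}
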